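# Time-optimal native controlled-*i*SWAP operation with superconducting artificial atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchanging two qubits under the control of a third is the elementary step of quantum routing. We determine how fast a qubit–coupler–qubit circuit can do this by resonant exchange through the second excited level of the coupler. At coupling strength $g$, one resonant pulse with two phase flips produces the complete three-qubit controlled-*i*SWAP gate in a time $3\pi/(4g)$. This is 1.06 times the duration of a single CZ gate, compared with 1.71 for the best previous analytic protocol known to us. We prove that no amplitude or phase modulation of these transitions is faster. We also prove that, at sufficiently weak coupling, frequency control alone makes the gate exact for the multilevel Hamiltonian, with an arbitrarily small relative increase in duration. The results are analytical and concern unitary dynamics.

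## I. Introduction

A quantum router must direct information according to a control that may itself be in a superposition. The controlled-*i*SWAP gate does this, and it is a building block of quantum random access memories [1] and fermionic simulations [2]. Since it is costly to compile from two-qubit gates, it is useful to obtain it directly from the interactions in a circuit.

Superconducting artificial atoms offer several ways of doing so. Hu *et al.* [3] used the state of a coupler to switch the dispersive exchange between two qubits. They reported a 59 ns operation with fidelities of 92.36% and 95.23% for the open and closed branches, characterized separately. Their exchange is of second order in the coupling. As Zhao *et al.* [4] pointed out, such an exchange comes with ZZ shifts of similar size, which limit the three-qubit gate. Other routes to conditional exchange use a single flux pulse [5], strong cross-Kerr interactions [1,6], sequences of qutrit transitions [7], or numerically optimized pulses [2,8].

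The fastest closed-form controlled-*i*SWAP that we know for this circuit is due to Gu *et al.* [9]. They drive two CZ transitions at once to obtain the CCZS gate, since demonstrated in Ref. [10]. That gate family does not contain the controlled-*i*SWAP, so they append a CZ gate. The underlying three-level control problem has been solved for population transfer [11], for real rotations about two axes [12], and for gates under a bound on the total power [13]. A circuit poses a different problem: each link has its own maximum amplitude, and detunings make the amplitudes complex.

In this paper we solve that problem for the controlled-*i*SWAP. Our first result is the exact minimum duration, together with a pulse that attains it. Our second result is that leakage and unwanted phases in the multilevel Hamiltonian of Ref. [3] can be removed completely, in asymptotically the same time.

## II. Modelling and three-qubit effective dynamics

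Two atoms $Q_1,Q_2$ and a coupler are described by ($\hbar=1$)

$$
H=\sum_{j=1,2,\mathrm c}\Big[\omega_j a_j^\dagger a_j+\frac{\alpha_j}{2}a_j^{\dagger2}a_j^2\Big]+\Big[\sum_{j=1,2}g_j a_j^\dagger a_{\mathrm c}+g_{12}a_1^\dagger a_2+\mathrm{h.c.}\Big].\tag{1}
$$

As in Ref. [3], only $\omega_1$ and $\omega_{\mathrm c}$ are tunable. We write states as $|n_{\mathrm c};n_1n_2\rangle$. The target, up to single-qubit phase gates, is

$$
|0\rangle\langle0|_{\mathrm c}\otimes 1+|1\rangle\langle1|_{\mathrm c}\otimes i\mathrm{SWAP}.\tag{2}
$$

In the interaction picture, the link between $Q_j$ and the coupler becomes

$$
g_j\sum_{n,k}\sqrt{(n+1)k}\;e^{i[\phi_j(t)+\nu_j(n,k)t]}\,|n+1\rangle\langle n|_j\otimes|k-1\rangle\langle k|_{\mathrm c}+\mathrm{h.c.},\tag{3}
$$

where $\dot\phi_j=\omega_j-\omega_{\mathrm c}-\alpha_{\mathrm c}$ and $\nu_j(n,k)=n\alpha_j+(2-k)\alpha_{\mathrm c}$. The two tunable frequencies control $\phi_1$ and $\phi_2$ independently.

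Let $g_1=g_2=g$, with $g_{12}\ll g\ll|\alpha_j|$, and tune both atoms near $\omega_{\mathrm c}+\alpha_{\mathrm c}$. Keeping the terms with $\nu_j=0$ gives the resonant model of Ref. [9],

$$
H_{\rm res}=\sum_{j=1,2}\lambda_j(t)\,|1\rangle\langle0|_j\otimes|1\rangle\langle2|_{\mathrm c}+\mathrm{h.c.},\qquad|\lambda_j|\le\Omega=\sqrt2g.\tag{4}
$$

Frequency control produces $\lambda_j=\Omega e^{i\phi_j}$. We allow all measurable complex $\lambda_j(t)$ within the bound, which also covers tunable and parametric links. One link alone performs a CZ gate in $T_{\rm CZ}=\pi/\Omega$.

Under Eq. (4), the states $|0;n_1n_2\rangle$ and $|1;00\rangle$ do not evolve. The states $e_0=|2;00\rangle$, $e_1=|1;10\rangle$ and $e_2=|1;01\rangle$ have a propagator $u\in SU(3)$ obeying

$$
i\dot u=hu,\qquad h=\lambda_1|e_1\rangle\langle e_0|+\lambda_2|e_2\rangle\langle e_0|+\mathrm{h.c.}\tag{5}
$$

In the basis $|1;11\rangle,|2;01\rangle,|2;10\rangle$ the Hamiltonian is $h^*=-\Sigma h^*\Sigma$, with $\Sigma=\mathrm{diag}(-1,1,1)$. Its propagator is $\Sigma u^*\Sigma$, so $|1;11\rangle$ returns with amplitude $u_{00}^*$. The gate (2) is therefore obtained if

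$$
u(T)=u_\star:=1\oplus iX,\qquad X=|e_1\rangle\langle e_2|+|e_2\rangle\langle e_1|.\tag{6}
$$

This condition is also necessary, up to constant phases of the $\lambda_j$. The stationary states force the phase gates before and after the pulse to be mutually inverse, so they only conjugate $iX$ by a diagonal matrix. Then $\det u=1$ gives $u_{00}=1$.

## III. Time-optimal controlled-*i*SWAP operation

Keep both links at full strength and reverse each sign once:

$$
(\lambda_1,\lambda_2)/\Omega=(1,i)\ \to\ (1,-i)\ \to\ (-1,-i).\tag{7}
$$

Each segment lasts $\pi/(4g)$, and each reversal is a $\pi$ advance of one phase $\phi_j$. A segment maps its bright state $b=(\lambda_1e_1+\lambda_2e_2)/(\sqrt2\Omega)$ to $-ie_0$, maps $e_0$ to $-ib$, and fixes the orthogonal dark state. With $b_\pm=(e_1\pm ie_2)/\sqrt2$, the successive bright states are $b_+,b_-,-b_+$. Hence

$$
\begin{aligned}
b_+&\to-ie_0\to-b_-\to-b_-,\\
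b_-&\to b_-\to-ie_0\to b_+,\\
e_0&\to-ib_+\to-ib_+\to e_0 .
\end{aligned}
$$

Since $iXb_\pm=\mp b_\mp$, this is $u_\star$. The sequence is an Euler decomposition of a rotation. Our main result is that the additional freedom of complex amplitudes cannot shorten it.

**Result 1.** *The minimum duration of the gate (2) under Eq. (4), over all measurable complex controls, is*

$$
T_\star=\frac{3\pi}{4g}=\frac{3}{2\sqrt2}\,T_{\rm CZ}.\tag{8}
$$

The lower bound is proved in Appendices A and B. The table compares protocols at equal link strength.

| Protocol | $T/T_{\rm CZ}$ |
|---|---|
| CCZS followed by CZ [9] | $1+1/\sqrt2\approx1.71$ |
| Pulse optimal for bounded total power (Ref. [13] and Appendix A), run as fast as the links allow | $\sqrt{14}/\pi\approx1.19$ |
| Eq. (7), optimal | $3/(2\sqrt2)\approx1.06$ |

The reduction relative to Ref. [9] is 38%. For the dispersive scheme, Eq. (3) of Ref. [3] gives a duration $\pi|\Delta(\Delta-\alpha_{\mathrm c})|/(4g^2|\alpha_{\mathrm c}|)$, where $\Delta=\omega_1-\omega_{\mathrm c}$. That experiment reached 59 ns with $g/2\pi$ above 100 MHz. Equation (8) gives 59 ns at 6.4 MHz and 37.5 ns at 10 MHz.

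The terms dropped from Eq. (1) give the pulse (7) leakage amplitudes and phase errors of order $g/|\alpha_j|$ and $g_{12}/g$. Appendix C shows that all of them can be cancelled.

**Result 2.** *Fix negative anharmonicities with $\alpha_1,\alpha_2\ne\alpha_{\mathrm c}$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $0<g\le\delta|\alpha_{\mathrm c}|$ and $|g_1-g|,|g_2-g|,|g_{12}|\le\delta g$, then some piecewise-constant $\omega_1(t),\omega_{\mathrm c}(t)$ make the Hamiltonian (1) produce the gate (2) exactly, in a time at most $(1+\varepsilon)T_\star$. The detunings are bounded independently of $g$.*

The same circuit also yields a short Fredkin gate. A pulse $(\lambda_1,\lambda_2)=(\Omega,-\Omega)$ of duration $\pi/(2g)$ swaps $e_1$ and $e_2$, but gives $|1;11\rangle$ an unwanted minus sign [9]. At its midpoint, that input occupies $(|2;01\rangle-|2;10\rangle)/\sqrt2$. In the spirit of Ref. [14], we address it there through a higher level.

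The transitions $(n,k)=(0,3)$ of Eq. (3), with opposite signs on the two links, couple only this state to $|3;00\rangle$, at rate $\sqrt6g$. Inserting one full cycle removes the sign. The total duration is $\pi/(2g)+\pi/(\sqrt6g)\approx1.28\,T_{\rm CZ}$. Appendix C applies to this sequence as well, but we do not claim that it is optimal.

## IV. Conclusion

A coherent controlled-*i*SWAP requires only 6% more interaction time than one CZ gate. This value is the exact speed limit for exchange through the second excited level of the coupler. The multilevel structure of the atoms imposes no error floor as it is approached at weak coupling.

Result 1 does not exclude faster protocols that use other transitions or a strong direct coupling. Result 2 proves that the correcting pulses exist, but gives no numerical value of $\delta$. Such corrections will matter in practice, since the Stark shift $4g^2/|\alpha_1|$ is about $2\pi\times1.8$ MHz at $g/2\pi=10$ MHz for the anharmonicities of Ref. [3]. We make no claim for the chip of that work, which has $g/|\alpha_{\mathrm c}|\approx0.3$, and we have not included decoherence.

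## Appendix A: Pulse area of symmetric controls

We use two standard theorems [15] for Eq. (5) with a compact convex control set.

- **Filippov's theorem.** A reachable closed target is reached by a time-optimal control.
- **The maximum principle.** For such a control there is a nonscalar Hermitian matrix $M(t)=u(t)M(0)u(t)^\dagger$ such that $h(t)$ maximizes $\mathrm{tr}[hM(t)]$ almost everywhere, with a constant maximum. If the target is a manifold, then $\mathrm{tr}[M\,\delta u\,u^\dagger]=0$ at the endpoint for every tangent vector $\delta u$.

We also use a *dark-state obstruction*. If $\lambda=(\lambda_1,\lambda_2)$ stays on one complex line, a vector in the span of $e_1,e_2$ never evolves. Such a control cannot produce $u_\star$, because $iX$ has eigenvalues $\pm i$.

Let $N$ be odd and let $S=1\oplus e^{i\beta}X$ satisfy $S^N=u_\star$. If $h(t+\tau)=Sh(t)S^\dagger$, then

$$
u(t+\tau)=Su(t)R,\qquad R=S^{-1}u(\tau).\tag{A1}
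$$

Thus $u(N\tau)=u_\star$ if and only if $R^N=1$.

**Lemma.** *Any such control reaching $u_\star$ has area $L=\int_0^{N\tau}\|\lambda\|dt\ge\sqrt7\pi/2$. If $L<\sqrt{11}\pi/2$, then $N\in\{1,3\}$ and $e^{2i\beta}=-1$.*

The proof adapts the reduction to integers of Ref. [13] to the symmetry $S$.

*Proof.* Fix $N$ and $S$. Minimizing the area amounts to minimizing $\tau$ with $\|\lambda\|\le1$, subject to $R^N=1$. This constraint defines a finite union of conjugacy classes, so a minimizer exists and obeys $M(\tau)=SM(0)S^\dagger$.

Write $M=K+P$, where $K$ is block diagonal with respect to $e_0$ and its complement, and $P$ is off diagonal. Shift $M$ so that $K_{00}=0$. If $P=0$, then $K\neq0$ is constant and commutes with $S$ and $h(t)$. This confines $\lambda$ to a line, which is impossible. Otherwise we rescale so that $P=h$ and $\|\lambda\|=1$. Then $K$ is constant, commutes with $S$, and for all $t$

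$$
\lambda(t)=e^{iKt}\lambda(0),\qquad u(t)=e^{iKt}e^{-iM(0)t}.
$$

By the dark-state obstruction, the lower block of $K$ has distinct eigenvalues $2\pi x_1/L<2\pi x_2/L$, and $\lambda(0)$ overlaps both eigenvectors. It follows that $S=e^{iK\tau}$, that the eigenvalues $2\pi n_k/L$ of $M$ interlace strictly with those of the block, and that every eigenvector of $M$ overlaps $e_0$.

The condition $u(L)e_0=e_0$ now forces $e^{-iM(0)L}=1$. So the $n_k$ are integers and $e^{iKL}=u_\star$. Let $\gamma_1,\dots,\gamma_4$ be the successive gaps in $n_1<x_1<n_2<x_2<n_3$. The identities $\mathrm{tr}M=\mathrm{tr}K$ and $\mathrm{tr}M^2=\mathrm{tr}K^2+2$ give

$$
n_2=\gamma_1-\gamma_4,\qquad(L/2\pi)^2=\gamma_1\gamma_2+\gamma_3\gamma_4+\gamma_1\gamma_4 .
$$

Modulo integers, the gaps are $(\tfrac14,\tfrac34,\tfrac34,\tfrac14)$ or $(\tfrac34,\tfrac14,\tfrac14,\tfrac34)$. These values give $7/16$ and $15/16$, and raising any gap by one adds at least $1/4$. Hence either $L\ge\sqrt{11}\pi/2$, or $L=\sqrt7\pi/2$ and $x_{1,2}=\mp3/4$.

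In the latter case the lower block of $S$ has eigenvalues $e^{\pm3\pi i/(2N)}$. It is traceless, so $N\in\{1,3\}$ and the eigenvalues are $\pm i$. ∎

For the shortest pulse, $n_2=0$ gives $\lambda(0)$ equal weights on the two eigenvectors. Thus $(|\lambda_1|,|\lambda_2|)=(|\cos\vartheta|,|\sin\vartheta|)$, with $\vartheta$ sweeping $3\pi/2$. The larger component averages to $2\sqrt2/\pi$, which gives the second row of the table.

## Appendix B: Minimum duration of the operation

Set $\Omega=1$. Suppose that a time-optimal control has $T<T_\star=3\pi/\sqrt8$. Its area is at most $\sqrt2T<3\pi/2<\sqrt{11}\pi/2$. We derive a contradiction.

Extend the control by $h(t+T)=u_\star h(t)u_\star^\dagger$. This preserves the bounds and the maximum condition, and every time window of length $T$ then has propagator $u_\star$. Since $\|h\|\le\sqrt2$, unit vectors move at speed at most $\sqrt2$.

### 1. Reduced dynamics

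Put $p=M_{10}$, $q=M_{20}$ and $r=M_{12}$. The maximum condition says that $p=|p|\lambda_1$, $q=|q|\lambda_2$, and $|p|+|q|$ is constant. The equation $\dot M=-i[h,M]$ then conserves the diagonal of $M$.

From $M(T)=u_\star M(0)u_\star^\dagger$ we get $M_{11}=M_{22}$. Shift both to zero and write $M_{00}=m$. Then

$$
\dot p=-i(m\lambda_1-r\lambda_2),\quad\dot q=-i(m\lambda_2-r^*\lambda_1),\quad\dot r=-i(\lambda_1q^*-p\lambda_2^*).\tag{B1}
$$

If $p\equiv q\equiv0$, these equations confine $\lambda$ to a line. We may therefore normalize $|p|+|q|=1$ and define

$$
x=|p|-|q|,\qquad s=|pq|=(1-x^2)/4 .
$$

Note that $x(t+T)=-x(t)$. Where $s>0$, write $\lambda_j=e^{i\phi_j}$ and $r\lambda_2\lambda_1^*=c+id$. Equation (B1) gives

$$
\dot\phi_1=\frac{c-m}{|p|},\quad\dot\phi_2=\frac{c-m}{|q|},\quad\dot x=-2d,\quad\dot d=x\Big[1+\frac{c(c-m)}{s}\Big].\tag{B2}
$$

Conservation of $\mathrm{tr}M^2$ and $\det M$ provides two constants,

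$$
C=|r|^2-2s,\qquad\kappa=2\,\mathrm{Re}(rqp^*)-2ms=2s(c-m).\tag{B3}
$$

The characteristic polynomial of $M$ is $\Pi(z)=(z-m)(z^2-C)-z-\kappa$.

### 2. Symmetry of an optimal control

*Case $\kappa\ne0$.* Here $s$ is bounded away from zero, so Eq. (B1) is an analytic autonomous system. If $x\equiv0$, then $\dot\phi_1=\dot\phi_2$ and $\lambda$ stays on a line. So $x$ is a nonconstant antiperiodic motion in an even potential, by Eqs. (B2) and (B3). It oscillates between opposite turning points with some half-period $\tau$.

*Case $\kappa=0$.* On each interval where $s>0$, the control is constant and

$$
\ddot x=-2x,\qquad\dot x^2+2x^2=2+4(C-m^2).
$$

The control cannot be constant throughout, so $s$ has zeros and $C\ge m^2$. On each maximal such interval, $x$ runs from $\pm1$ to $\mp1$ in the same time $\tau\le\pi/\sqrt2$.

If $C=m^2$, then $\tau=\pi/\sqrt2$ and the interval sends $e_0$ to $-e_0$. Returning to $e_0$ takes at least as long, so $T\ge\sqrt2\pi>T_\star$. Hence $C>m^2$.

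Neither $p$ nor $q$ can then vanish on an interval, since Eq. (B1) would require $C=|r|^2\le m^2$. The zeros of $s$ are thus spaced by $\tau$. At a zero of $p$, both $r$ and $\lambda_2$ are continuous while $d$ changes sign, which determines the new $\lambda_1$. Zeros of $q$ behave likewise.

In both cases, $M$ at one instant with $s>0$ determines the entire motion. Moreover $T=N\tau$ with $N$ odd, and a shift by $\tau$ maps $(x,c,d)$ to $(-x,c,-d)$.

Therefore $M(t+\tau)=SM(t)S^\dagger$ for a constant unitary $S$ that fixes $e_0$ and exchanges $e_1,e_2$ up to phases. This holds at one instant by the choice of those phases, and at all times by uniqueness. Comparing $p$ and $q$ after a time $T$ gives $S^N=u_\star$, so $S=1\oplus e^{i\beta}X$.

The Lemma now gives $N\in\{1,3\}$ and $e^{2i\beta}=-1$.

For $N=3$ we have $\sqrt2\tau<\pi/2$. The speed bound implies

$$
\mathrm{Re}\langle v|u(t+\tau)u(t)^\dagger|v\rangle>0\quad\text{for all unit }v.\tag{B4}
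$$

Also $R^3=1$ and $\det R=1$. If $R$ were scalar, Eq. (B4) with $v=e_0$ would give $R=1$. Then $u(\tau)=S$ would have eigenvalues $\pm i$, contrary to Eq. (B4). Thus

$$
\mathrm{spec}\,R=\{1,e^{2\pi i/3},e^{-2\pi i/3}\}\qquad(N=3).\tag{B5}
$$

### 3. Exclusion of $\kappa=0$

If $N=1$, the area is at most $\pi$, contradicting the Lemma.

If $N=3$, place the time origin at a zero of $s$. The control is constant on $(0,\tau)$, so $u(\tau)_{12}=u(\tau)_{21}^*$. Since $e^{-i\beta}=\pm i$,

$$
\mathrm{Re}\,\mathrm{tr}R=\mathrm{Re}\big[u_{00}+e^{-i\beta}(u_{12}+u_{21})\big]=\cos(\sqrt2\tau)>0 .
$$

This contradicts Eq. (B5). Every optimal control therefore has $\kappa\ne0$ and is analytic, with

$$
\dot\phi_{1,2}=\frac{4\kappa}{(1-x^2)(1\pm x)}.\tag{B6}
$$

### 4. Exclusion of $N=1$

We use a reflection argument of the Maxwell-point type [16]. Choose $x(0)=0$ and $\dot x(0)>0$, so that $x>0$ on $(0,T)$. For $0<\ell<T/2$, let $U$ be the propagator on $[-\ell,\ell]$, and put $D(\ell)=|U_{12}|^2-|U_{21}|^2$.

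For small $\ell$, the leading Dyson terms of $U_{12}$ and $U_{21}^*$ integrate $-e^{i\Phi}$ over the triangles $t>t'$ and $t<t'$, respectively, where

$$
\Phi=\phi_1(t)-\phi_2(t')=\text{const}+4\kappa(t-t')-2\kappa\dot x(0)(t^2+t'^2)+O(\ell^3).
$$

Each integral has squared modulus $4\ell^4[1-\mathrm{Var}\,\Phi+O(\ell^4)]$. The higher Dyson terms contribute equally to $|U_{12}|^2$ and $|U_{21}|^2$ up to $O(\ell^8)$, since the phases enter through cosines of $O(\ell)$ arguments. On the two triangles, $\mathrm{Cov}(t-t',t^2+t'^2)=\pm4\ell^3/45$. Hence

$$
D=\tfrac{32}{45}(4\kappa)^2\dot x(0)\,\ell^7+O(\ell^8)>0 .
$$

Next let $\sigma=T-2\ell$ be small, and let $V$ be the propagator on $[\ell,T-\ell]$. From $VU=u_\star$ we get $D=|V_{11}|^2-|V_{22}|^2$. The Dyson series gives

$$
|V_{0j}|^2=\sigma^2-\Big[\tfrac23+\tfrac1{12}\dot\phi_j(T/2)^2\Big]\sigma^4+O(\sigma^5),
$$

while $|V_{12}|^2$ and $|V_{21}|^2$ both equal $\sigma^4/4+O(\sigma^6)$. Normalization of the columns and Eq. (B6) yield

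$$
D=\tfrac1{12}\big[\dot\phi_1(T/2)^2-\dot\phi_2(T/2)^2\big]\sigma^4+O(\sigma^5)<0 .
$$

So $D$ vanishes at some intermediate $\ell$. There, unitarity gives $|U_{jk}|=|U_{kj}|$ for all $j,k$. Expressing $U_{12}^*$ and $U_{21}^*$ as cofactors also gives

$$
U_{01}U_{12}U_{20}-U_{02}U_{21}U_{10}=D=0 .
$$

These relations imply $U=\Lambda U^{\mathsf T}\Lambda^\dagger$ for a diagonal unitary $\Lambda$.

We can thus replace $h(t)$ by $\Lambda h(-t)^{\mathsf T}\Lambda^\dagger$ on $[-\ell,\ell]$ without changing the gate. The new control is optimal, hence analytic. It agrees with the old one on $(\ell,T-\ell)$, hence everywhere. This makes $\dot\phi_1$ even near zero, contradicting $\ddot\phi_1(0)=-4\kappa\dot x(0)\ne0$.

### 5. Exclusion of $N=3$

*A winding condition.* Let $w$ be a unit vector fixed by $R$, and put $w(t)=u(t)w$. Since $R$ commutes with $M(0)$ and has simple spectrum, $M(t)w(t)=\mu w(t)$ for a real $\mu$. By Eq. (A1), the component $w_0(t)$ is $\tau$-periodic.

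By Eq. (B5), the left side of Eq. (B4) at $v=e_0$ equals $(3|w_0|^2-1)/2$. Hence $|w_0|^2>1/3$. Over one period, $w_0$ traces a closed curve of length below $\pi/2$, so it cannot wind around zero.

Put $Z=C-\mu^2$ and $Y=|r|^2-\mu^2=Z+2s$. The $(0,0)$ cofactor of $\mu-M$ gives

$$
Y=-\Pi'(\mu)|w_0|^2=[1+Z+2\mu(m-\mu)]\,|w_0|^2 .\tag{B7}
$$

As $s$ is not constant, the bracket is nonzero and $Y$ never vanishes. The eigenvalue equation gives $w_1=-(\mu p+rq)w_0/Y$ and $w_2=-(\mu q+r^*p)w_0/Y$. Therefore $\frac{d}{dt}\arg w_0=(\mu+c)/Y$, and

$$
\int_0^\tau\frac{\mu+c}{Y}\,dt=0 .\tag{B8}
$$

The equation $\Pi(\mu)=0$ can be written in either of the forms

$$
\kappa=(m-\mu)Z-\mu,\qquad2s(c+\mu)=(m-\mu)Y-\mu x^2 .\tag{B9}
$$

*Signs.* Reversing $m,\mu,\kappa,c$ together preserves these scalar relations, so take $\kappa<0$. Then $c=m+\kappa/(2s)$ increases with $s$, which ranges over an interval $[s_1,s_2]$ with $s_2=1/4$.

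By Eq. (B8), $c=-\mu$ at an interior point $s_0$. There $|r|^2\ge\mu^2$, so $Y>0$ everywhere. At $s_0$ we have $(m-\mu)Y=\mu x^2$ and $m+\mu=|\kappa|/(2s_0)>0$. Together these give $m>\mu>0$.

Let $\rho$ be the value of $|r|$ at the turning point $s_1$. There $d=0$ and $c=-\rho$, so

$$
\rho>\mu,\qquad|\kappa|=2s_1(\rho+m),\qquad s_0=s_1\frac{\rho+m}{\mu+m}.
$$

*Time integrals.* From $\dot s=xd$ and $d^2=C+2s-c^2$,

$$
s^2\dot s^2=8(s_2-s)(s-s_1)(s^2+As+B),\qquad A=\frac{\rho^2-m^2}{2},\quad B=\frac{s_1(\rho+m)^2}{2}.
$$

The last factor is positive on $[s_1,s_2]$. Define

$$
\langle f\rangle=\frac1\pi\int_{s_1}^{s_2}\frac{f(s)\,ds}{\sqrt{(s-s_1)(s_2-s)}},\qquad F(s)=\frac{s}{\sqrt{s^2+As+B}}.
$$

Then $\int_0^\tau f\,dt=(2\pi/\sqrt8)\langle fF\rangle$. The substitution $s\to s_1s_2/s$ gives

$$
\sqrt{s_1s_2}\,\langle f(s)/s\rangle=\langle f(s_1s_2/s)\rangle .\tag{B10}
$$

*Subcase $m\le\rho$.* Let $\Theta(a,b)=2\pi\langle s/\sqrt{s^2+as+b}\rangle$. It is strictly decreasing in both arguments, and integration in the variable $s^2$ gives $\Theta(s_1+s_2,s_1s_2)=\pi$.

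Put $\eta=s_1s_2/B$. Let $\Gamma=\int_0^\tau|\kappa|\,dt/(2s^2)$, which is the absolute change of $\phi_1+\phi_2$. Using Eq. (B10),

$$
\sqrt8\,\tau=\Theta(A,s_1s_2/\eta),\qquad\Gamma=\Theta(\eta A,\eta s_1s_2),
$$

where

$$
0\le\eta A=\frac{\rho-m}{4(\rho+m)}<s_1+s_2 .
$$

Since $\eta A\ge0$, we have $0<\Gamma<2\pi$. The condition $e^{2i\beta}=-1$ then forces $\Gamma=\pi$. Monotonicity of $\Theta$ requires $\eta>1$. But then $A<s_1+s_2$ and $s_1s_2/\eta<s_1s_2$, so $\sqrt8\,\tau>\pi$. This means $T>T_\star$, a contradiction.

*Subcase $m>\rho$.* Let $Y_1=\rho^2-\mu^2$. At $s_1$, Eq. (B9) gives

$$
2s_1=\frac{\mu}{\rho+\mu}-(m-\mu)(\rho-\mu)<\frac12-(\rho-\mu)^2 .
$$

Equation (B7) and $|w_0|^2>1/3$ then give

$$
2Y_1>1-2s_1+2\mu(m-\mu)>\tfrac12+Y_1 .
$$

Hence $Y_1>1/2$ and $Z=Y_1-2s_1>0$. By Eq. (B9), $2s_1(\rho+m)=|\kappa|<\mu$. It follows that $1+4s_1<2(m+\mu)/(\rho+m)$, which is the same as $s_0<2s_1s_2/(s_1+s_2)$. Equation (B10), with $f=1$ and $f=1/s$, now yields

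$$
\Big\langle\frac{s-s_0}{s^2}\Big\rangle=\frac1{\sqrt{s_1s_2}}\Big[1-\frac{s_0(s_1+s_2)}{2s_1s_2}\Big]>0 .
$$

Let $W=sF/Y$. The factor $s/Y$ is increasing because $Z>0$. Also,

$$
F(s)^{-2}-F(s_0)^{-2}=\Big(\frac1s-\frac1{s_0}\Big)\Big(A+\frac B{s_0}+\frac Bs\Big),
$$

and $A+B/s_0=(\rho+m)(\rho+\mu)/2>0$. Thus $W(s)-W(s_0)$ has the sign of $s-s_0$.

Since $\mu+c=(m+\mu)(s-s_0)/s$, the integral in Eq. (B8) is a positive multiple of

$$
\Big\langle\frac{s-s_0}{s^2}\,W\Big\rangle\ge W(s_0)\Big\langle\frac{s-s_0}{s^2}\Big\rangle>0 .
$$

This contradicts Eq. (B8). All cases are excluded, which proves Result 1. ∎

## Appendix C: Exact operation of the multilevel system

Equation (1) conserves excitation number. Apart from the vacuum, computational states lie in sectors of dimensions 3, 6 and 10, so no truncation is needed. The interaction-picture Hamiltonian has zero diagonal, and its exact propagator lies in $G=SU(3)\times SU(6)\times SU(10)$.

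### 1. Selecting transitions

Each link has six transitions in these sectors, with

$$
\nu_j=-\alpha_{\mathrm c},\quad0,\quad\alpha_{\mathrm c},\quad\alpha_j,\quad\alpha_j+\alpha_{\mathrm c},\quad2\alpha_j+\alpha_{\mathrm c}.
$$

Under the hypotheses of Result 2 these are distinct. Choosing $\phi_j=\text{const}-\nu t$ makes any one of them resonant, or leaves the link idle if $\nu$ is none of them. Any phase jump can be made by a detuning of at most $\pi|\alpha_{\mathrm c}|$ lasting $1/|\alpha_{\mathrm c}|$.

Consider a fixed number of such time slots, with durations of order $1/g$. Call the propagator with only resonant terms and instantaneous jumps *ideal*. One integration by parts bounds the effect of the nonresonant terms by $O(g/|\alpha_{\mathrm c}|)$, with a constant depending on the fixed ratios of the anharmonicities. The jumps contribute the same order, while $g_{12}$ and $g_j-g$ contribute $O(\delta)$. The exact and ideal propagators therefore differ by $O(\delta)$, uniformly in the jump times.

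### 2. Generated group

Each transition, with two choices of phase, generates an $\mathfrak{su}(2)$. For the transition $(a,k)$ of link 1, the diagonal element is

$$
Z_a=P_{n_1=a,\,n_{\mathrm c}=k}-P_{n_1=a+1,\,n_{\mathrm c}=k-1},
$$

where $P$ denotes a projector.

A transition $(n,k)$ of link 2 is a sum of two-level terms $E_b$, one for each spectator occupation $n_1=b\le3-n-k$. They satisfy

$$
[Z_a,[Z_a,E_b]]=(\delta_{b,a}+\delta_{b,a+1})E_b .
$$

Starting from the largest $b$ and descending, double commutators isolate every term. The same holds with the links exchanged. These two-level terms connect all basis states within each sector, so they generate the Lie algebra of $G$.

### 3. Removing the error

We use the Chow–Krener construction [15]. If a set of generators generates the Lie algebra of $G$, one can choose $J_1,\dots,J_{\dim G}$ among them such that $\theta\mapsto\prod_k e^{-i\theta_kJ_k}$ has full rank at some point $\theta^0$, which can be taken arbitrarily small.

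After the pulse (7), apply this product and then the fixed inverse of its value at $\theta^0$. Realize each variable factor in a slot of fixed length slightly above $|\theta_k^0|/g$, setting $\theta_k$ by the position of a $\pi$ phase jump inside the slot. For small $\theta^0$, the added time is below $\varepsilon T_\star$.

Let $U_\star\in G$ be the ideal propagator of Eq. (7). The ideal endpoint map $\mathcal E_0(\theta)$ is independent of $g$, and is a diffeomorphism from a neighborhood of $\theta^0$ onto a neighborhood of $U_\star$. The exact endpoint map $\mathcal E(\theta)$ is continuous and uniformly within $O(\delta)$ of $\mathcal E_0$.

In coordinates centered at $U_\star$, the map $y\mapsto y-\mathcal E(\mathcal E_0^{-1}(y))$ therefore sends a fixed small closed ball into itself once $\delta$ is small. By Brouwer's theorem it has a fixed point, and there $\mathcal E=U_\star$ exactly. Leaving the interaction picture adds only single-qubit phases on the computational subspace. This proves Result 2. ∎
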